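\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ccal}{\mathscr C}
\newcommand{\Ecal}{\mathscr E}
\newcommand{\Lcal}{\mathscr L}
\newcommand{\Mcal}{\mathscr M}
\newcommand{\Ocal}{\mathscr O}
\newcommand{\Pcal}{\mathscr P}
\newcommand{\Ucal}{\mathscr U}
\newcommand{\Zst}{\mathscr Z}
\newcommand{\Qf}{\mathfrak Q}
\newcommand{\klog}{\omega_{\log}}
\newcommand{\ve}{\varepsilon}
\newcommand{\LGQ}{\operatorname{LGQ}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
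\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Proper Stability Conditions for the GLSM]{A Classification of Proper Stability Conditions\\ for the Gauged Linear Sigma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Jarvis and Ruan proved that $\ve$-stable Landau-Ginzburg quasimaps to a proper GIT quotient form a proper Deligne-Mumford stack if $\ve=0+$ or if the polarization has a good lift. Chang, Guo, Li, Li and Zhou found a one-parameter family of stability conditions that needs no good lift.

We determine all local stability conditions that give proper stacks in every degree, for any reductive gauge group and any R-charge. They correspond to the downward closed sets of types of points that contain the types of non-base points and satisfy a positivity condition in genus zero. Positivity is automatic in the presence of a good lift, but not in general. The classification produces new proper moduli stacks, even for ordinary quasimaps.
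\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Witten introduced the gauged linear sigma model (GLSM) in 1993 to interpolate between sigma models and Landau-Ginzburg models \cite{Wit}. Fan, Jarvis and Ruan \cite{FJR} turned it into an algebraic theory of curve counting. Their objects, called \emph{LG-quasimaps}, are quasimaps in the sense of \cite{MOP,CKM,CCK}, twisted by the log-canonical bundle of the curve through a $\CC^*$-action, the R-charge. Their main theorem \cite[Thm 1.1.1]{FJR} asserts that $\ve$-stable LG-quasimaps to a proper critical locus form a proper Deligne-Mumford stack.

Unless $\ve=0+$, that theorem needs a \emph{good lift} of the polarization. This forces the R-charge to act trivially on the coarse space of the critical locus, and it excludes many models of interest. The difficulty is real, since twisted maps without base points need not have limits \cite{CJRS}. Chang, Guo, Li, Li and Zhou \cite{CGLLZ} overcame it by correcting the length of a point by the R-charge. Their \emph{$\Omega$-stability} permits points of length at most $A$ and rational tails of degree greater than $A$, and they prove properness whenever $A$ exceeds a maximal slope. To our knowledge this is the most general properness theorem for LG-quasimaps in the literature.

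Each of these conditions trades base points against rational tails, and each decides the trade by comparing one number with a threshold. In this paper we find every way of deciding it that leads to proper stacks. The answer is governed by an ordered set, which is usually not a chain and which can distinguish base points of the same degree.

\subsection{Brief description of the results}\label{sec:results}

We use the following \emph{input data}.
\begin{enumerate}
\item An exact sequence $1\to G\to\Gamma\xrightarrow{\zeta}\CC^*\to1$ of complex reductive groups.
\item A representation $V$ of $\Gamma$ and an invariant closed subscheme $Z\subseteq V$.
\item A rational character $\vartheta$ of $\Gamma$ such that, for $\theta=\vartheta|_G$, we have $Z^{ss}_G(\theta)=Z^s_G(\theta)\neq\emptyset$ and the stack $\Zst=[Z^{ss}_G(\theta)/G]$ is proper.
\end{enumerate}
We write $Z^{ss}=Z^{ss}_G(\theta)$. In a GLSM, $Z$ is the critical locus of the superpotential. The lift $\vartheta$ is arbitrary. Curves have genus $g$ and $k$ marks, and \emph{we always assume $(g,k)\neq(0,0)$}. A smooth unmarked point is called \emph{ordinary}. A smooth rational component is a \emph{leaf} if it has one special point, and a \emph{bridge} if it has two. The \emph{degree} of an LG-quasimap is the degree of the line bundle defined by $\vartheta$.

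The results have three parts.
\begin{enumerate}
\item \emph{Types.} Rescaling an LG-quasimap at an ordinary point $p$ produces a homogeneous LG-quasimap on $\Aff^1$, its tangent cone. Shrinking a leaf $T$ produces another, its cone at infinity. The deformation classes of these cones are the \emph{types} $\tau(p)$ and $\tau(T)$. The set $\Pi$ of types is preordered by the relations $\tau(p)\le\tau(T)$ for $p\in T$. A subset $D\subseteq\Pi$ is \emph{admissible} if it is downward closed and contains the type of every point that is not a base point. Types in $D$ are \emph{light} and the others are \emph{heavy}.

\item \emph{Moduli stacks.} A prestable LG-quasimap is \emph{$D$-stable} if its ordinary points are light, its leaves are heavy, and it has positive degree on each component where $\klog$ has degree zero. Let $\LGQ^D_{g,k}(\Zst,d)$ be the stack of these objects in degree $d$. The R-charge defines a slope function $\mu$ on $\Zst$, with maximum $\mu_{\max}$ (Section~\ref{sec:basic}). We call $D$ \emph{positive} if
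\[
\deg T>\mu(\ev T)
\]
for every $D$-stable $T$ of genus zero with one mark.

\begin{thm}\label{thm:A}
For every admissible $D$, the stack $\LGQ^D_{g,k}(\Zst,d)$ is a separated Deligne-Mumford stack, locally of finite type, with proper irreducible components. It is proper for all $g,k,d$ if and only if $D$ is positive.

If $\theta$ has a good lift, every admissible set is positive. In general, every admissible set containing all types of length at most $\mu_{\max}$ is positive.
\end{thm}

\item \emph{Classification.} A \emph{stability condition} is a system of open substacks of the stacks of prestable LG-quasimaps that contains the $0+$-stable objects without base points and is preserved by cutting nodes, gluing, and marking points. It is \emph{local} if it decides on each base point from the germ at that point. It is \emph{complete} if its stacks are Deligne-Mumford and satisfy both parts of the valuative criterion. See Definition~\ref{def:condition}.

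\begin{thm}\label{thm:B}
The map $D\mapsto\LGQ^D$ is a bijection from admissible sets to complete local stability conditions. Every complete stability condition, local or not, is a union of connected components of some $\LGQ^D$.

Hence the local stability conditions that give proper Deligne-Mumford stacks for all $g,k,d$ correspond bijectively to the positive admissible sets.
\end{thm}
\end{enumerate}

The conditions of \cite{FJR} and \cite{CGLLZ} are the cases where $D$ is cut out by a bound on the length (Example~\ref{ex:numerical}). Section~\ref{sec:examples} computes $\Pi$ for toric quotients and Grassmannians. It gives proper stacks that allow strictly fewer base points than every proper $\Omega$-condition, and proper stacks whose stability cannot be expressed through degrees at all. It also shows that positivity cannot be dropped.

We note two limits of the results. Unmarked curves of genus zero, which never arise from cutting a node, are not treated. Also, the necessity of positivity refers to the degree $d$, as used in \cite{CGLLZ}. If one fixes the finer degree $\beta\in\operatorname{Hom}(\widehat\Gamma,\QQ)$ of \cite{FJR}, then positivity for any one polarization defining $Z^{ss}$ is sufficient, and we do not prove that it is necessary. With a good lift this distinction disappears.

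Several ideas come from earlier work. The $\ve$-stability conditions go back to \cite{Tod,CKM}, and our cones are the torus-fixed quasimaps familiar from $I$-functions. Slopes, the corrected length, and the estimate \eqref{eq:basic} are from \cite{CGLLZ}. The passage from thresholds to downward closed sets parallels the passage from Hassett's weights \cite{Has} to simplicial complexes \cite{AG,BB}, and Theorem~\ref{thm:B} is in the spirit of \cite{Smy,BB}. Our extension lemmas adapt arguments of \cite{AV,CKM}. The main new step is Proposition~\ref{pro:chain}, which controls how the type changes along a shrinking family of discs. It resolves a two-parameter degeneration torically, a device also found in \cite{AHH}.

\section{Brief Review of LG-Quasimaps}

Throughout, $\kk$ is an algebraically closed field containing $\CC$. Unless we say otherwise, $R=\kk[[t]]$ and $K=\kk((t))$, and we replace $K$ by a finite extension whenever needed.

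\subsection{The Basic Construction}\label{sec:basic}

The $G$-semi-invariants on $Z$ decompose into eigenspaces for $\Gamma/G$. So we can fix $m>0$ and finitely many functions $f_i$ on $Z$ with
\[
f_i(\gamma v)=\vartheta^m(\gamma)\,\zeta(\gamma)^{c_i}f_i(v),\qquad c_i\in\ZZ,
\]
whose common zero set is the unstable locus. We discard any $f_i$ that vanishes at every point. The $f_i$ define a morphism $\Zst\to\PP$ to a projective space. It is finite on the coarse space, because the polarization is ample there. The \emph{slope} of $x\in\Zst$ is
\[
\mu(x)=\min\{c_i/m\mid f_i(x)\neq0\}.
\]
Let $\mu_{\min}$ and $\mu_{\max}$ be the least and greatest of the $c_i/m$. If $\vartheta$ is a good lift, then $\Gamma$-invariant sections cut out the unstable locus, and we take all $c_i=0$.

\begin{defn}[{\cite[\S4.2]{FJR}}]
A \emph{prestable LG-quasimap} $u$ consists of a balanced pointed twisted curve $\Ccal$, a principal $\Gamma$-bundle $\Pcal$ with representable classifying map, a section $\sigma$ of $\Pcal\times_\Gamma Z$, and an isomorphism $\varkappa\colon\Pcal\times_\Gamma\CC_\zeta\to\klog$. The points where $\sigma$ is unstable, called \emph{base points}, must be ordinary and finite in number. We denote the stack of these objects by $\Qf_{g,k}$.
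\end{defn}

Put $\Lcal=\Pcal\times_\Gamma\CC_{\vartheta^m}$ and
\[
s_i=f_i(\sigma)\in H^0(\Ccal,\Lcal\otimes\klog^{c_i}).
\]
The base points are the common zeros of the $s_i$. In particular $\Lcal$ descends to the coarse curve, and $\deg u=\frac1m\deg\Lcal$ lies in $\frac1m\ZZ$. For a component $E$, let $\deg E$ be the degree of $u$ on $E$, and let $\mu_E$ be the least $c_i/m$ with $s_i|_E\neq0$. Then
\begin{equation}\label{eq:basic}
\deg E\ge-\mu_E\deg_E\klog.
\end{equation}

A local trivialization of $\klog$ turns $u$ into a map to $[Z/G]$. Using the residue at a mark, we get an evaluation in $\Zst$. Nodes can be cut and glued as for twisted stable maps, the two residue trivializations differing by a sign. Rescaling $\varkappa$ by $\rho\in\Gm$ multiplies $s_i$ by $\rho^{c_i}$. We call this the \emph{R-action}, and use the same name for the corresponding action on $\Zst$.

We take the following facts from the literature.

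\begin{thm}\label{thm:known}\hfill
\begin{enumerate}
\item The stack $\Qf_{g,k}$ is algebraic and locally of finite type, with separated diagonal of finite type. The automorphisms of an object that act trivially on its coarse curve form a finite group.
\item For each $N$, the objects of $\Qf_{g,k}$ with at most $N$ components, each of degree at most $N$, lie in a substack of finite type.
\end{enumerate}
\end{thm}

For (1) see \cite[\S\S4.2, 5.2]{FJR}. For (2) see \cite[Thm 5.1.4 and the proof of Thm 5.2.3]{FJR}, and also \cite[Thm 2.4]{CGLLZ}. We will not use any earlier properness theorem for LG-quasimaps.

\subsection{Extension Lemmas}

A \emph{smooth curve} $Y\to S$ need not be proper. An LG-quasimap on it is a triple $(\Pcal,\sigma,\varkappa)$ as above, with $\omega_{Y/S}$ in place of $\klog$, having finitely many base points in each fiber. These objects pull back along \'etale maps of curves.

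\begin{lem}\label{lem:unique}
Let $S$ be normal, integral and noetherian, and let $Y\to S$ be a smooth curve. An isomorphism between two LG-quasimaps on $Y$, given over a dense open subset of $S$, extends uniquely to $Y$.
\end{lem}
\begin{proof}
The diagonal of $\Zst$ is finite, so an isomorphism between two maps from a normal scheme to $\Zst$ extends uniquely from any dense open subset. Thus our isomorphism extends away from the base points. It is now defined outside codimension two, and the scheme of isomorphisms is affine over $Y$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $Y$ be a regular noetherian $\CC$-scheme, and let $x_1,\dots,x_n$ be functions cutting out regular divisors that meet transversally. Suppose that $\phi\colon\{x_1\cdots x_n\neq0\}\to\Zst$ is a morphism whose composite with $\Zst\to\PP$ extends to $Y$. Then $\phi$ extends uniquely to $Y[x_1^{1/N},\dots,x_n^{1/N}]$ for sufficiently divisible $N$.
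\end{lem}
\begin{proof}
By finiteness and normality, $Y$ maps to the coarse space of $\Zst$. Extensions are unique, as in the previous proof, so we may work \'etale locally on the coarse space. There $\Zst=[U/H]$ with $H$ finite and $U$ finite over the coarse space \cite[\S2.2]{AV}. The $H$-torsor defined by $\phi$ extends after taking roots, by Abhyankar's lemma and purity. Its equivariant map to $U$ extends by normality.
\end{proof}

\begin{lem}\label{lem:flatten}
Let $S$ be affine, integral and noetherian, and let $Y\to S$ be a smooth affine curve. Let $u$ be an LG-quasimap on an open set $Y'\subseteq Y$ that contains the generic fiber and is dense in every fiber. Then there is a nonzero ideal $J\subseteq\Ocal_S$ with the following property. If $S'\to S$ is dominant, $S'$ is normal, integral and noetherian, and $J\Ocal_{S'}$ is invertible, then the pullback of $u$ extends to $Y_{S'}$.
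\end{lem}
\begin{proof}
Choose an embedding $\Gamma\subseteq\GL_n$, and let $\Ecal$ be the associated vector bundle on $Y'$. As $Y'$ is quasi-affine, $\Ecal$ is a subbundle of some $\Ocal^N_{Y'}$. Extend the quotient to a coherent quotient of $\Ocal_Y^N$. By the flattening theorem \cite[I, Thm 5.2.2]{RG}, its strict transform is flat over the blowup of $S$ in some nonzero ideal $J$. The kernel of this flat quotient is flat over the base and torsion free on each fiber. It is therefore a vector bundle, and it extends $\Ecal$.

Pull this bundle back to the normal scheme $Y_{S'}$, in which the complement of $Y'_{S'}$ has codimension at least two. Since $\GL_n/\Gamma$ is affine, the reduction of structure group extends. Then $\sigma$ and $\varkappa$ extend, being sections of affine schemes over $Y_{S'}$.
\end{proof}

\begin{cor}\label{cor:limit}
Let $Y$ be a smooth curve over any discrete valuation ring containing $\CC$, with uniformizer $t$. After adjoining a root of $t$, an LG-quasimap on the generic fiber extends uniquely to $Y$. Near each component of the special fiber, its sections $s_i$ are obtained by removing the largest common power of the uniformizer. Every base point of the special fiber is a specialization of an isolated zero of some $s_i$ on the generic fiber.
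\end{cor}
\begin{proof}
By Lemma~\ref{lem:unique} we may assume that $Y$ is affine with irreducible special fiber and trivial canonical bundle. Extend $\Lcal$ and normalize the $s_i$ as stated. Lemma~\ref{lem:lift} extends the LG-quasimap over the locus where they do not all vanish, and Lemma~\ref{lem:flatten} extends it over the rest. At a base point, choose an $s_i$ that is nonzero on the special fiber. Its divisor is horizontal and passes through that point.
\end{proof}

We call the special fiber of this extension the \emph{limit}.

Lemma~\ref{lem:lift} also applies at a puncture of a smooth connected curve over $\kk$. The extension to the cyclic cover is equivariant by uniqueness, and dividing the local group by the kernel makes it representable. Thus an LG-quasimap on such a curve has a unique \emph{completion}, a prestable LG-quasimap whose marks are the punctures. To \emph{mark} an ordinary point means to delete it and then complete.

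\section{Types}

\subsection{Cones}

A \emph{tail} is an LG-quasimap on $\Aff^1$. By completion, tails are the same as leaves with an affine coordinate.

\begin{defn}
Let $\lambda$ be a rational cocharacter of $\Gamma$ with $\langle\zeta,\lambda\rangle=-1$. Let $V_\lambda\subseteq V$ be the sum of its weight spaces with weights in $\ZZ_{\ge0}$. For $v\in Z^{ss}\cap V_\lambda$, let $[\lambda,v]$ be the tail with trivial bundle, with $\varkappa$ given by $dz$, and with $\sigma(z)=\lambda(z)v$. A tail isomorphic to some $[\lambda,v]$ is a \emph{cone}. Its \emph{length} is $\ell=\langle\vartheta,\lambda\rangle$.
\end{defn}

On this cone we have
\begin{equation}\label{eq:cone}
s_i=f_i(v)\,z^{m\ell-c_i}\,dz^{c_i}.
\end{equation}

\begin{lem}\label{lem:cone}
A tail over $\kk$ is a cone if and only if it is isomorphic to its pullback under every scaling $z\mapsto az$. A cone determines $\lambda$ up to conjugacy. If an LG-quasimap on $\Aff^1_R$ has a cone as geometric generic fiber, then its special fiber is a cone with the same $\lambda$.
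\end{lem}
\begin{proof}
A value of $\lambda(a)$ identifies $[\lambda,v]$ with its pullback. Conversely, suppose that a tail is invariant under scalings. The group of its automorphisms fixing $0$ maps onto $\Gm$ with finite kernel, so its identity component is a one-dimensional torus. This torus acts on $\Pcal$ and preserves $\sigma$ and $\varkappa$.

The bundle $\Pcal$ is equivariantly isomorphic to the constant bundle with the same fiber at $0$. Indeed, the scheme of isomorphisms is smooth and affine over $\Aff^1$, so its given point over $0$ lifts to an equivariant formal section. Such a section sends homogeneous functions to monomials, so it is algebraic. After a constant change of frame, invariance of $\sigma$ and $\varkappa$ says that the tail is $[\lambda,v]$, where $\lambda$ is given by the action on the fiber at $0$.

In a family over $R$, the torus action extends from the generic fiber by Lemma~\ref{lem:unique}, applied over $\mathbb G_{m,R}$. The conjugacy class of a family of cocharacters is locally constant.
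\end{proof}

\begin{defn}
Let $u$ be an LG-quasimap on a smooth affine curve $U$ over $\kk$, and let $z$ be an \'etale coordinate vanishing only at $p$. The equation $z=tw$ defines a smooth curve over $\kk[t]$, the deformation to the normal cone of $p$. Its general fiber is $U$ and its special fiber is the $w$-line. The limit of $u$ at $t=0$ is the \emph{tangent cone} $C_pu$.

The \emph{cone at infinity} $C_\infty T$ of a tail $T$ is its limit in the coordinate $w=tz$.
\end{defn}

In both families, rescaling $t$ has the same effect as rescaling $w$. Both limits are therefore cones, by Lemmas~\ref{lem:unique} and~\ref{lem:cone}. A change of the coordinate $z$ only rescales the special fiber, so they are well defined. For a cone $F$ both families are constant, and $C_0F\cong F\cong C_\infty F$.

\begin{defn}
A \emph{type} is a class of cones under the equivalence relation generated by isomorphism, extension of the ground field, and specialization over $\kk[[t]]$. Let $\Pi$ be the set of types. We write $\tau(p)$ for the type of $C_pu$ and $\tau(T)$ for the type of $C_\infty T$. We give $\Pi$ the smallest preorder such that $\tau(p)\le\tau(T)$ for every tail $T$ and every point $p$ on it.
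\end{defn}

The fibers of a family of cones over a connected noetherian base all have the same type. In particular the R-action preserves types. By Lemma~\ref{lem:cone}, a type determines $\lambda$ up to conjugacy, and hence has a length. If $Z^{ss}\cap V_\lambda$ is nonempty and connected, then exactly one type has cocharacter $\lambda$.

\begin{pro}\label{pro:length}
The lengths of $\tau(p)$ and $\tau(T)$ are
\[
\ell(p)=\min_i\frac{\ord_ps_i+c_i}{m}\qquad\text{and}\qquad\ell(T)=\deg T.
\]
The length is an order-preserving function on $\Pi$.
\end{pro}
\begin{proof}
Write $s_i=h_i\,dz^{c_i}$. By Corollary~\ref{cor:limit}, the tangent cone retains the lowest terms of those $h_i$ that minimize $\ord_ph_i+c_i$. The cone at infinity retains the highest terms of those that maximize $\deg h_i+c_i$. Now compare with \eqref{eq:cone}. On the completion of $T$ we have $\deg\Lcal-c_i=\deg h_i+\ord_\infty s_i$ when $s_i\neq0$, and some $s_i$ does not vanish at $\infty$. So the maximum is $\deg\Lcal$. The last assertion follows from $\ord_ph_i\le\deg h_i$ for $h_i\ne0$.
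\end{proof}

In particular the formula for $\ell(p)$ does not depend on the choice of the $f_i$. Neither does $\mu(x)$, which is the length of a point on the constant tail with value $x$.

\subsection{Types in Families}

\begin{lem}\label{lem:constructible}
Let $u$ be an LG-quasimap on a smooth curve over an integral noetherian scheme $S$, and let $p$ be a section. Then $\tau(p)$ is constant on a dense open subset of $S$. The same holds for $\tau(T)$ in a family of tails.
\end{lem}
\begin{proof}
The degeneration defining the cone at the generic point of $S$ is finitely presented, so it spreads out over a dense open subset. By uniqueness of limits it computes the cone at each point there. We obtain a family of cones over an integral base.
\end{proof}

The next proposition applies in two situations.
\begin{enumerate}
\item[(i)] $Y$ is a smooth affine curve over $R$ with geometrically connected fibers, $z$ is an \'etale coordinate whose zero scheme is a section $a$, and $u$ is an LG-quasimap on $Y$. Put $I=[0,\infty]$, and let $u_0$ be the special fiber.
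\item[(ii)] $u$ is a tail over $K$, and $a$ is the point $z=0$. Put $I=[-\infty,\infty]$.
\end{enumerate}
For rational $r$ in the interior of $I$, let $u_r$ be the limit of $u$ in the coordinate $z/t^r$. It is a tail over $\kk$.

\begin{pro}\label{pro:chain}
There are a subdivision $r_0<\dots<r_n$ of $I$, with rational interior points, and cones $F_1,\dots,F_n$ such that:
\begin{enumerate}
\item $u_r\cong F_j$ for $r_{j-1}<r<r_j$;
\item $F_j\cong C_0u_{r_{j-1}}$ if $r_{j-1}$ is finite, and $F_j\cong C_\infty u_{r_j}$ if $r_j$ is finite;
\item $F_n$ has the type of the point $a$ of the generic fiber, and in situation \textup{(ii)} the cone $F_1$ has type $\tau(u)$.
\end{enumerate}
In particular $\tau(F_1)\ge\dots\ge\tau(F_n)$, and $\tau(u_r)=\tau(F_j)$ for rational $r\in(r_{j-1},r_j]$.
\end{pro}
\begin{proof}
Put $\nu(r)=(1,r)$ and $\nu(\pm\infty)=(0,\pm1)$. Let $[r,r']\subseteq I$ have rational or infinite endpoints, not both infinite. Choose positive multiples $(e,b)$ of $\nu(r)$ and $(e',b')$ of $\nu(r')$ in $\ZZ^2$, and set
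\[
S=\Spec\kk[[x,y]],\qquad t=x^ey^{e'},\qquad\delta=x^by^{b'}.
\]
We call $S$ a \emph{chart} for the interval. Let $Y_S$ be the curve over $S$ with coordinate $w=z/\delta$. In (i) it is defined by $z=\delta w$ in $(Y\times_RS)\times\Aff^1$, and in (ii) it is $\Aff^1_S$. It is smooth and affine, its fibers are geometrically connected, and its closed fiber is $\Aff^1$. Over $xy\neq0$ it carries the pullback of $u$. A chart for a subinterval, formed with sufficiently divisible multiples, maps to $S$ by a monomial substitution, and the curves are compatible with this base change.

Every nonzero ideal of $\kk[[x,y]]$ becomes generated by a monomial on the charts of some finite subdivision. Indeed, subdivide according to the Newton polygons of finitely many generators. Each generator then becomes a monomial times a unit, and after a further subdivision one of these monomials divides the others.

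We claim that $I$ has a finite subdivision such that $u$ extends to $Y_S$ on a chart for each piece. Shrinking $Y$ in (i), we may trivialize $\Lcal$. Write $s_i=h_i\,dw^{c_i}$ on a chart, and multiply the $h_i$ by a common monomial so that they are regular on $Y_S$. Their Taylor coefficients along $w=0$ generate a nonzero ideal. After subdividing, it is generated by a monomial, and we divide the $h_i$ by that monomial. They remain regular, because the divisors $x=0$ and $y=0$ of $Y_S$ are irreducible and meet $w=0$. Some Taylor coefficient is now a unit, so the open set where the $h_i$ do not all vanish is dense in every fiber. Lemma~\ref{lem:lift} extends $u$ over this set after taking roots of $x$ and $y$. Subdividing once more makes the ideal of Lemma~\ref{lem:flatten} invertible, and the claim follows.

Fix a piece $[r,r']$, take the multiples sufficiently divisible, and let $F$ be the closed fiber of the extension. We identify $F$ by restricting to discrete valuation rings and using Lemma~\ref{lem:unique}.

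For rational $r''\in(r,r')$ there is a monomial arc through the closed point of $S$ on which $\delta=t^{r''}$. Hence $F\cong u_{r''}$.

If $r$ is finite, then $\delta=t^ry^q$ with $q>0$. Restricting to $\kk((y))[[x]]$ shows that the fiber over the generic point of $x=0$ is $u_r$, with its coordinate divided by $y^q$. The limit of this fiber at $y=0$ is both $F$ and $C_0u_r$. If $r'$ is finite, then $\delta=t^{r'}x^{-q'}$ with $q'>0$, and the same argument along $y=0$ gives $F\cong C_\infty u_{r'}$. In either case $F$ is a cone.

If $r'=\infty$, then $t=x^e$ is a unit in $\kk((x))[[y]]$, while $\delta$ has positive valuation. The fiber over the generic point of $y=0$ is then the tangent cone of the generic fiber at $a$, and $F$ is a specialization of it. If $r=-\infty$, the same argument along $x=0$ exhibits $F$ as a specialization of $C_\infty u$.

Finally, (2) and the definition of the preorder give $\tau(F_{j+1})\le\tau(F_j)$.
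\end{proof}

\section{Moduli Space}

\subsection{Stability}

Fix an admissible set $D\subseteq\Pi$. A point or a leaf is called light or heavy according to its type.

\begin{defn}\label{def:stable}
A prestable LG-quasimap is \emph{$D$-stable} if
\begin{enumerate}
\item every ordinary point is light;
\item every leaf is heavy;
\item every component $E$ with $\deg_E\klog=0$ has $\deg E>0$.
\end{enumerate}
A family is $D$-stable if its geometric fibers are. We denote the resulting stack by $\LGQ^D_{g,k}(\Zst)$, and its part of degree $d$ by $\LGQ^D_{g,k}(\Zst,d)$.
\end{defn}

These conditions can be checked on the components of the pointed normalization.

\begin{exa}\label{ex:numerical}
For $D=\Pi$ there are no leaves, and we recover $0+$-stability.

For $A\ge\mu_{\max}$, the set $D_A$ of types of length at most $A$ is admissible, by Proposition~\ref{pro:length}. If $A>\mu_{\max}$, then \eqref{eq:basic} shows that $D_A$-stability means that $\ell(p)\le A$ at every ordinary point and that $\Lcal^{1/m}\otimes\klog^A$ is ample. This is $\Omega$-stability for the full set of sections $\{f_i\}$ \cite[Def 2.3]{CGLLZ}. For a good lift it is the $\ve$-stability of \cite{FJR} with $\ve=1/A$, and $D_0$ gives $\ve=\infty$.
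\end{exa}

\subsection{Models and Discs}\label{sec:models}

In this subsection $u_K$ is a prestable LG-quasimap over $K$ with smooth, geometrically connected domain. Let $P$ be the finite set of geometric zeros of those $s_i$ that are not identically zero. A \emph{model} is a prestable pointed curve over $R$ extending the coarse curve of $u_K$. By Corollary~\ref{cor:limit}, $u_K$ extends over the ordinary locus of any model, so the ordinary points of its special fiber have types.

We describe models by means of the Berkovich curve $X$ over the completed algebraic closure of $K$. The following facts are standard; see \cite[\S\S3--4]{BPR}.

The components of the special fiber give finitely many points of $X$, the \emph{vertices}, which determine the model. Any finite set of points of Berkovich type $2$ is contained in the vertex set of a model. The dual graph, with a leg ending at each mark, embeds in $X$ as the \emph{skeleton}. A \emph{subdivision} adds vertices on the skeleton, and so inserts bridges at nodes and marks. Any leaf or bridge other than the whole special fiber can be contracted.

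The points specializing to an ordinary point $p$ form an open disc, the \emph{residue disc} of $p$. It determines the local ring at $p$. The complement of the skeleton is a disjoint union of open discs, each of which becomes a residue disc after a subdivision.

From now on, a \emph{disc} is a closed disc in $X$ of rational radius containing no mark. Since $(g,k)\neq(0,0)$, two discs are disjoint or nested, and every disc can be enlarged slightly. We identify a leaf of a model with the disc of points specializing to its ordinary locus. Two consequences will be used.
\begin{itemize}
\item Any finite set of disjoint discs, nonempty if $(g,k)=(0,1)$, is the set of leaves of a model. To see this, make their boundary points vertices and repeatedly contract all other leaves.
\item A disc meets the skeleton if and only if it contains a leaf, because the part of the skeleton inside a disc is a finite tree whose inner ends are leaves. So models with the same leaves have the same skeleton, and hence a common subdivision.
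\end{itemize}

Call a model \emph{adapted} if, near each special point of its special fiber, $u_K$ has no base points and the map to $\PP$ given by the $s_i$ and a local frame of $\klog$ is regular.

\begin{lem}\label{lem:adapted}\hfill
\begin{enumerate}
\item A model underlies a prestable extension of $u_K$ if and only if it is adapted. The extension is then unique.
\item Every model has an adapted subdivision.
\item A subdivision of an adapted model is adapted. The new bridges have degree zero and no base points, and the old components keep their degrees.
\item Contracting a bridge of degree zero in an adapted model gives an adapted model.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Necessity is clear. For the converse we need only extend near the special points, and we argue as in \cite{AV}. At a mark $z=0$, apply Lemma~\ref{lem:lift} to $t$ and $z$. At a node $xy=t^n$, pass to the regular cover $x'y'=t$, with $x=x'^n$ and $y=y'^n$, and apply the lemma to $x'$ and $y'$. After a base change, this extends the map to $\Zst$ over a cyclic cover of the standard form for a twisted mark or a balanced node. The extension is equivariant by uniqueness. Passing to the relative coarse space makes it representable.

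Two extensions agree on the ordinary locus by Lemma~\ref{lem:unique}. They agree on a common cyclic cover near each special point, because that cover is normal and $\Zst$ has finite diagonal. Representability then determines the local group.

(2) Subdivide until all unmarked points of $P$ specialize to ordinary points. Near a special point, the ratios of the nonzero $s_i$ now have divisors supported on the special fiber and the marks. \'Etale locally they are units times monomials in $t$ and a local coordinate. Further subdivisions are toric blowups, and a suitable one makes one of the monomials divide the others at each special point.

(3) Under a subdivision $\klog$ pulls back to $\klog$. The map to $\PP$ therefore pulls back near the new bridges, and it is constant on them.

(4) On such a bridge the $s_i$ are sections of trivial bundles, and are not all zero. The map to $\PP$ is regular near the bridge and constant on it, so it descends to the contraction.
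\end{proof}

\begin{pro}\label{pro:leaves}
Suppose that $\deg u_K>0$ if $2g-2+k=0$. Fix a finite set of disjoint discs, nonempty if $(g,k)=(0,1)$. Then $u_K$ has a unique prestable extension that has exactly these leaves and satisfies Definition~\ref{def:stable}(3).
\end{pro}
\begin{proof}
Take a model with these leaves, pass to an adapted subdivision, and contract bridges of degree zero one at a time. The hypothesis on the degree ensures that we do not end with an irreducible fiber violating Definition~\ref{def:stable}(3). Two such extensions have a common subdivision. By Lemma~\ref{lem:adapted}, each is recovered from it by contracting all bridges of degree zero.
\end{proof}

It remains to choose the leaves. A disc $\Delta$ is a leaf of some model, so it carries a limit tail $u_\Delta$. Put $\tau(\Delta)=\tau(u_\Delta)$.

\begin{lem}\label{lem:discs}\hfill
\begin{enumerate}
\item Let $p$ be an ordinary point in the special fiber of a model. Every disc and every $\overline K$-point in its residue disc has type at most $\tau(p)$. Some disc in it has type $\tau(p)$.
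\item If $\Delta'\subsetneq\Delta$, then $\tau(\Delta')\le\tau(p)\le\tau(\Delta)$ for some point $p$ of $u_\Delta$.
\item If a light $\overline K$-point lies in a heavy disc, then it lies in a smallest heavy disc.
\item If $(g,k)=(0,1)$, then every disc lies in a disc of type $\tau(u_K)$.
\item Every heavy disc meets $P$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (4) follow from Proposition~\ref{pro:chain}. For (2), apply (1) to the residue disc in $\Delta$ that contains $\Delta'$. For (3), the same proposition shows that the heavy discs $|z|\le|t|^r$ about the point, inside the given disc, are those with $r\le r_j$, for some $j<n$.

If $\Delta$ misses $P$, then so does a slightly larger disc. Thus $\Delta$ lies in a residue disc that misses $P$. The corresponding point is not a base point, by Corollary~\ref{cor:limit}, so it is light. Now (1) proves (5).
\end{proof}

\begin{defn}
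A disc $\Delta$ is \emph{critical} if it is heavy and all points of the tail $u_\Delta$ are light.
\end{defn}

\begin{lem}\label{lem:critical}
Critical discs are disjoint, and there are at most $|P|$ of them. If all ordinary points of $u_K$ are light, then every heavy disc contains a critical disc.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:discs}(1) and (2), the critical discs are exactly the minimal heavy discs. So they are disjoint, and each meets $P$.

Let $\Delta$ be heavy. For each $a\in P\cap\Delta$, take the smallest heavy disc containing $a$. This gives a finite nonempty collection, and every heavy subdisc of $\Delta$ contains one of its members. A minimal member is therefore critical.
\end{proof}

\section{Properties of the Moduli Space}

\subsection{Boundedness}

A \emph{tree} is a $D$-stable LG-quasimap over $\CC$ of genus zero with one mark. Its \emph{root} is the marked component, and its \emph{excess} is
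\[
e(T)=\deg T-\mu(\ev T)\in\tfrac1m\ZZ.
\]
Changing the lift shifts both terms equally. By definition, $D$ is positive when all trees have positive excess.

Suppose that trees $T_1,\dots,T_n$ of positive excess are attached to a component $E$. Then $\deg T_j\ge\mu_E+\frac1m$, so \eqref{eq:basic} gives
\begin{equation}\label{eq:attach}
\deg E+\sum_j\deg T_j\ \ge\ \frac nm-\mu_E\,(\deg_E\klog-n).
\end{equation}
Now let $T$ be a tree whose root carries $n\ge1$ subtrees $T_j$, all of positive excess. For each $j$ we have
\begin{equation}\label{eq:growth}
\deg T\ \ge\ \deg T_j+\frac{\max(1,n-1)}m.
\end{equation}
For $n=1$ this is Definition~\ref{def:stable}(3). For $n>1$ it is \eqref{eq:attach}, applied to the other $n-1$ subtrees.

\begin{pro}\label{pro:bounded}
If $D$ is positive, then the $D$-stable objects with given $g,k,d$ lie in a substack of finite type.
\end{pro}
\begin{proof}
Every tree has degree greater than $\mu_{\min}$. So \eqref{eq:growth} bounds the depth of a tree and the valence of its components, and hence the number of its components, in terms of its degree.

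If $(g,k)\neq(0,1)$, repeatedly delete leaves to obtain a core, to which trees are attached. For a component $E$ of the core, let $n_E$ be the number of attached trees, and put $w_E=\deg_E\klog-n_E$. Then $w_E\ge0$ and $\sum w_E=2g-2+k$. Let $n_0$ count the components with $w_E=n_E=0$, each of which has degree at least $\frac1m$. Summing \eqref{eq:attach} gives
\[
md\ \ge\ n_0+\sum_En_E-(2g-2+k)\max_i|c_i|.
\]
This bounds the size of the core and the number of attached trees. By \eqref{eq:basic} the degrees of the core components are bounded below. The attached trees therefore have bounded degree, and so bounded size.

In all cases the number of components is bounded. Their degrees are bounded below by \eqref{eq:basic}, and hence also above. Apply Theorem~\ref{thm:known}(2).
\end{proof}

\begin{pro}\label{pro:automatic}
If $D$ contains all types of length at most $\mu_{\max}$, then $D$ is positive. This holds for every admissible $D$ if $\vartheta$ is a good lift.
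\end{pro}
\begin{proof}
Heavy leaves have degree greater than $\mu_{\max}$, by Proposition~\ref{pro:length}. By induction and \eqref{eq:growth}, so do all trees. For a good lift all $c_i$ vanish. By \eqref{eq:cone}, a cone of length at most $0$ then has no base point, so its type is light.
\end{proof}

\begin{rem}
If $D$ is not positive, take a tree of nonpositive excess with the fewest components. Its degree is at most $\mu_{\max}$, and \eqref{eq:growth} bounds its size in terms of $m(\mu_{\max}-\mu_{\min})$. Positivity can thus be tested on a single bounded family in $\Qf_{0,1}$.
\end{rem}

\subsection{Openness}

\begin{pro}\label{pro:open}
The stack $\LGQ^D_{g,k}(\Zst)$ is open in $\Qf_{g,k}$.
\end{pro}
\begin{proof}
Consider a family over a scheme of finite type. By Lemma~\ref{lem:constructible} and noetherian induction, the heavy points form a constructible subset of the ordinary locus of the curve. Its image in the base is constructible. Stratifying by the dual graph, we see in the same way that the other two conditions are constructible.

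It remains to show that a family over $R$ with stable special fiber has stable generic fiber $u_K$. Normalizing along the generic nodes, we may assume that $u_K$ has smooth domain.

A base point of $u_K$ specializes to an ordinary point, so it is light by Lemma~\ref{lem:discs}(1). If $(g,k)=(0,1)$, the special fiber has a leaf. That leaf is heavy, so $u_K$ is heavy by Lemma~\ref{lem:discs}(2) and (4).

Finally, suppose that $2g-2+k=0$ and $\deg u_K\le0$. Then $P$ is empty, so there is no heavy disc and the special fiber has no leaf. All its components then have $\deg_E\klog=0$, and hence positive degree. This is a contradiction.
\end{proof}

\subsection{Separatedness}

\begin{lem}\label{lem:forced}
Let $u_K$ have smooth domain. The leaves of any $D$-stable extension of $u_K$ are exactly the critical discs.
\end{lem}
\begin{proof}
The leaves are critical by definition. Let $\Delta$ be any critical disc. If $\Delta$ misses the skeleton, then after a subdivision it lies in the residue disc of an ordinary point. That point is light: either it was ordinary before the subdivision, or it lies on a new bridge and is not a base point. This contradicts Lemma~\ref{lem:discs}(1). So $\Delta$ meets the skeleton and contains a leaf. As $\Delta$ is a minimal heavy disc, it equals that leaf.
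\end{proof}

\begin{thm}\label{thm:separated}
The stack $\LGQ^D_{g,k}(\Zst)$ is separated and Deligne-Mumford.
\end{thm}
\begin{proof}
Consider two stable families over $R$ with an isomorphism of their generic fibers, and normalize along the generic nodes. On each piece the isomorphism extends, by Lemma~\ref{lem:forced} and Proposition~\ref{pro:leaves}. The extensions respect the gluing because they do so over $K$. Thus the diagonal is proper.

In particular automorphism groups are proper. The identity component of the automorphism group of a prestable pointed curve is affine, except for an unmarked smooth curve of genus one. In that case $\Lcal$ has positive degree and is preserved by only finitely many translations. So the identity component of $\Aut(u)$ acts trivially on the coarse curve, and $\Aut(u)$ is finite by Theorem~\ref{thm:known}(1). It is reduced because the characteristic is zero.
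\end{proof}

\subsection{Properness}

\begin{thm}\label{thm:existence}
Every $D$-stable object over $K$ has a $D$-stable extension over $R$, after a finite extension of $K$. The irreducible components of $\LGQ^D_{g,k}(\Zst)$ are proper.
\end{thm}
\begin{proof}
First let $u_K$ have smooth domain. If $(g,k)=(0,1)$, there is a critical disc, by Lemmas~\ref{lem:discs}(4) and~\ref{lem:critical}. So in every case Proposition~\ref{pro:leaves} gives an extension whose leaves are the critical discs. It satisfies conditions (2) and (3) of Definition~\ref{def:stable}. If an ordinary point were heavy, its residue disc would contain a heavy disc, and hence a critical disc. This is impossible, since a residue disc contains no vertex.

In general, extend each component of the normalization. The gluing isomorphisms at the nodes extend because $\Zst$ has finite diagonal.

Every point of an irreducible component of the stack is a limit of its generic point. By Lemmas~\ref{lem:forced} and~\ref{lem:critical}, the number of leaves is therefore bounded on that component. This bounds the sum of the positive numbers $\deg_E\klog$. By \eqref{eq:basic}, the components with $\deg_E\klog\neq0$ have total degree bounded below. Each remaining component has degree at least $\frac1m$, so the number of components is bounded. Theorem~\ref{thm:known}(2) gives finite type, and the valuative criterion gives properness.
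\end{proof}

To prove that positivity is necessary, we need a way of joining LG-quasimaps. Call $x\in\Zst(\CC)$ \emph{fixed} if all $f_i$ not vanishing at $x$ have the same $c_i$. Its R-orbit is then connected and maps to one point of $\PP$, so it consists of $x$ alone. For any $x$, the limit of $\rho\cdot x$ as $\rho\to0$ is fixed and has slope $\mu(x)$.

\begin{lem}\label{lem:connector}
Suppose that $n\ge2$ prestable LG-quasimaps each have a chosen mark evaluating to the fixed point $x$. Then they can be glued at these marks to one smooth rational component that has one further mark, no base points, and degree $-(n-1)\mu(x)$.
\end{lem}
\begin{proof}
Trivialize the canonical bundle of $\Aff^1$ by $dz$. An LG-quasimap with constant value $x$ on an open subset is then a torsor under the finite group $\Aut(x)$. The evaluation of its completion at a puncture, including the orbifold structure, depends only on the local monodromy. Every orbifold evaluation at $x$ arises from some monodromy, since it can be pulled back to an orbifold neighborhood of a mark. The monodromies at $n$ points of $\Aff^1$ can be prescribed freely, and we choose them to match the given marks. The further mark is $\infty$. The degree is as stated because some $s_i$ with $c_i=m\mu(x)$ vanishes nowhere.
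\end{proof}

\begin{pro}\label{pro:unbounded}
If $D$ is not positive, then $\LGQ^D_{0,k}(\Zst,d)$ fails to be of finite type for some $d$ and some $k\in\{1,3\}$.
\end{pro}
\begin{proof}
Take a tree of excess $e\le0$, apply the R-action with $\rho=t$, and pass to the stable limit. This gives a tree $T$ of the same excess whose evaluation $x$ is fixed. If $e=0$, join $n$ copies of $T$ by Lemma~\ref{lem:connector}. The resulting trees have degree $\mu(x)$ and arbitrarily many components.

Suppose that $e<0$. Some component $E$ of $T$ carries two nonzero sections $s_i$ with different $c_i$. Otherwise $\mu_E=\mu(x)$ for all $E$, by connectedness, and summing \eqref{eq:basic} would give $e\ge0$. Let $q$ be a general point of $E$, and let $y\in\Zst$ be its image in a local trivialization. Then $y$ is not fixed. Put $y_0=\lim_{\rho\to0}\rho\cdot y$.

Let $T'$ be obtained from $T$ by marking $q$. The rational map $(\rho,q')\mapsto\rho\cdot T(q')$ to the coarse space is regular at $(0,q)$, so the new mark evaluates to $y_0$. The object $T'$ is stable: if $E$ has become a bridge, it has positive degree, since a nonzero $s_i$ vanishes at the new mark.

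For $N\ge1$, let $B_N$ be the completion of the LG-quasimap $z\mapsto z^N\cdot y$ on $\Gm$, written in the frame $dz/z$. It is a stable bridge of degree $N\delta$, for a constant $\delta>0$, and its mark at $0$ evaluates to $y_0$.

Use Lemma~\ref{lem:connector} to join $n$ copies of $T$ to $T'$ at $x$, and to join $T'$ to $B_N$ at $y_0$. The result is stable and has three marks. Its degree is $ne+N\delta$ plus a constant. There are pairs $(n,N)$ with $n$ arbitrarily large and $ne+N\delta=0$, so the number of components is unbounded in a single degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first assertion follows from Proposition~\ref{pro:open} and Theorems~\ref{thm:separated} and~\ref{thm:existence}. By the valuative criterion, $\LGQ^D_{g,k}(\Zst,d)$ is proper exactly when it is of finite type. Now apply Propositions~\ref{pro:bounded}, \ref{pro:unbounded} and~\ref{pro:automatic}.
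\end{proof}

\begin{rem}[The virtual cycle]
Let $Z$ be the critical locus of a GLSM, and let $D$ be positive. By openness, $\LGQ^D_{g,k}(\Zst,d)$ is the intersection of $\Qf_{g,k}$ with an open Deligne-Mumford substack, of finite type, of the stack of prestable LG-quasimaps to $[V^{ss}/G]$. The obstruction theory and the cosection of \cite[\S\S5.2, 6.1]{FJR} are defined without reference to stability. For narrow sectors, cosection localization \cite{KL} therefore gives a virtual cycle on our proper stack by the same construction.
\end{rem}

\section{The Classification}

\subsection{Stability Conditions}

The \emph{germ} of an LG-quasimap at an ordinary point is its restriction to small Zariski neighborhoods, up to isomorphism.

\begin{defn}\label{def:condition}
A \emph{stability condition} $\Ucal$ is a collection of open substacks $\Ucal_{g,k}\subseteq\Qf_{g,k}$, invariant under relabeling the marks, such that:
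\begin{enumerate}
\item[(S1)] an object lies in $\Ucal$ if and only if each component of its pointed normalization does;
\item[(S2)] every $0+$-stable object without base points lies in $\Ucal$;
\item[(S3)] an object of $\Ucal$ with smooth domain stays in $\Ucal$ when further points are marked, provided that the new $\klog$ is ample.
\end{enumerate}
A germ is \emph{allowed} if it occurs on an object of $\Ucal$. We call $\Ucal$ \emph{local} if it contains every $0+$-stable object all of whose germs are allowed. We call it \emph{complete} if each $\Ucal_{g,k}$ is separated and Deligne-Mumford, and each of its objects over $K$ extends over $R$ after a finite extension.
\end{defn}

No rule for leaves is assumed. Nor is it assumed that a germ is allowed on the basis of its type.

By (S1) and (S3), a germ is allowed if and only if the completions of all its sufficiently small neighborhoods lie in $\Ucal$. By (S2), every germ without a base point is allowed. Extending the ground field does not affect whether a germ is allowed: if a neighborhood works over a larger field, we can spread out its completion and specialize the punctures, since $\Ucal$ is open.

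\subsection{Proof of the Classification}

Let $\Ucal$ be complete. We test it on three kinds of families: the degeneration to a tangent cone, the degeneration of a tail to its cone at infinity, and a specialization of cones. Each is an LG-quasimap $u$ on a smooth affine curve $Y$ over $R$. The curve $Y$ is open in a nodal compactification, and its special fiber is the $w$-line, which carries a cone $u_0$.

Choose a finite set $Q$ of points of the generic fiber, none specializing to $w=0$. We require $Q$ to contain three points with distinct specializations on the $w$-line, and all isolated zeros of the $s_i$ that do not specialize to $0$. Let $u^Q$ be the completion of $u|_{Y_K\smallsetminus Q}$.

Because of the three marks, the $w$-line gives a vertex of every model of $u^Q$. Let $u'$ be the special fiber of the extension without leaves (Proposition~\ref{pro:leaves}). One component of $u'$ is the completion of a neighborhood of $0$ in $u_0$, and this neighborhood can be made arbitrarily small by enlarging $Q$. The other components have no base points, by Corollary~\ref{cor:limit}. Hence:
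\begin{equation}\label{eq:test}
\text{if the germ $(u_0,0)$ is allowed and $Q$ is large enough, then $u'\in\Ucal$.}
\end{equation}

\begin{lem}\label{lem:allowed}
Whether a germ is allowed depends only on its type. The allowed types form an admissible set $D$.
\end{lem}
\begin{proof}
We use two observations.

(a) \emph{If $(u_0,0)$ is allowed, so is the germ at every point of $Y_K$ specializing to $0$.} Indeed, $u^Q\in\Ucal$ by \eqref{eq:test} and openness.

(b) \emph{Suppose that $u^Q\in\Ucal$ for some $Q$, and that for every rational $r\ge0$ the limit of $u$ in the coordinate $w/t^r$ is isomorphic to $u_0$. Then $(u_0,0)$ is allowed.} To see this, extend $u^Q$ in $\Ucal$, and subdivide the model so that the point $w=0$ specializes to an ordinary point $q$. The residue disc of $q$ is $|w|<|t|^r$ for some $r\ge0$, so the germ at $q$ is $(u_0,0)$. Either $q$ lies on a component of the limit in $\Ucal$, or it lies on a new bridge and is not a base point. In both cases its germ is allowed.

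Consider the degeneration of a germ to its tangent cone. By (a), the germ is allowed if the origin of the cone is. Conversely, if the germ is allowed, start from a small enough neighborhood. Then $u^Q\in\Ucal$ by (S3). The limit in the coordinate $w/t^r=z/t^{1+r}$ is always the tangent cone, so (b) applies.

Next consider a specialization of cones. By (a), the generic origin is allowed if the special one is. Conversely, suppose that some neighborhood of the generic origin has its completion in $\Ucal$. As the generic fiber is a cone, we can rescale this neighborhood so that none of its punctures specializes to $0$. Then $u^Q\in\Ucal$ for a suitable $Q$. All the limits in (b) are $u_0$, again by scale invariance, so the special origin is allowed.

This proves the first assertion. In the degeneration of a tail $T$ to $C_\infty T$, every point of $T$ specializes to $0$. So (a) shows that $D$ is downward closed. It contains the types of non-base points by (S2).
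\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For admissible $D$, the stacks $\LGQ^D$ form a complete local stability condition, by Proposition~\ref{pro:open} and Theorems~\ref{thm:separated} and~\ref{thm:existence}. Its allowed germs are exactly the light ones, so it determines $D$.

Conversely, let $\Ucal$ be complete, and let $D$ be given by Lemma~\ref{lem:allowed}. Let $T$ be a tail whose points are light. Form $u^Q$ from its degeneration to $C_\infty T$, with $Q$ large. Let $u''$ be the special fiber of the extension in Proposition~\ref{pro:leaves} whose only leaf is the disc $|z|\le1$. This leaf is $T$. All unmarked isolated zeros of the $s_i$ lie in that disc, so the other components of $u''$ have no base points. By (S1) and (S2),
\[
u''\in\Ucal\iff T\in\Ucal.
\]
If $T$ is light, then $u'\in\Ucal$ by \eqref{eq:test}. Since $u'$ has no leaf, separatedness forces $u''\notin\Ucal$. Thus every leaf in $\Ucal$ is heavy.

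Consider an object with smooth domain, $2g-2+k=0$ and degree zero. In an invariant frame of $\klog$ its $s_i$ are constant, so it is a torsor under a finite group on $\Gm$ or on an elliptic curve. Translations preserve its isomorphism class. It therefore has infinitely many automorphisms, and is not in $\Ucal$.

Together with (S1), this shows that $\Ucal\subseteq\LGQ^D$. The open substack $\Ucal$ is stable under specialization, because it contains a limit of each of its families and $\LGQ^D$ is separated. So it is a union of connected components.

Suppose finally that $\Ucal$ is local. Then it contains every $D$-stable object without leaves. If the tail $T$ above is heavy, then $u^Q\in\Ucal$ and $u''$ is its $D$-stable limit. Hence $u''\in\Ucal$, and so $T\in\Ucal$. By (S1), $\Ucal=\LGQ^D$. The last assertion of the theorem now follows from Theorem~\ref{thm:A}.
\end{proof}

\section{Examples}\label{sec:examples}

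\subsection{Toric Quotients}

Let $\Gamma$ be a torus acting on $Z=V=\CC^n$ with weights $\chi_1,\dots,\chi_n$. Call a set of indices \emph{stable} if the vectors with that support are stable. For a rational cocharacter $\lambda$, put $\lambda_i=\langle\chi_i,\lambda\rangle$ and $I_\lambda=\{i\mid\lambda_i\in\ZZ_{\ge0}\}$.

\begin{pro}\label{pro:toric}
The types are the $\lambda$ with $\langle\zeta,\lambda\rangle=-1$ and $I_\lambda$ stable. The preorder is generated by the relations $\lambda\le\lambda'$ for which $I_\lambda\cap J$ and $I_{\lambda'}\cap J$ are both stable, where $J=\{i\mid\lambda_i\le\lambda'_i\}$.
\end{pro}
\begin{proof}
The first assertion holds because $Z^{ss}\cap V_\lambda$ is open in a vector space.

A tail is a vector $x(z)$ of polynomials. Since $\Zst$ is proper, there is a $\lambda$ with $\langle\zeta,\lambda\rangle=-1$ such that $\lambda(t)^{-1}x(t)$ has a stable limit at $t=0$. This means that $\ord_0x_i\ge\lambda_i$ for all $i$, with equality on a stable set. For any such $\lambda$, the family $\lambda(t)^{-1}x(tw)$ converges to a cone $[\lambda,v]$, so the point $0$ has type $\lambda$. In the same way, the tail has type $\lambda'$ exactly when $\deg x_i\le\lambda'_i$ for all $i$, with equality on a stable set.

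If both hold, the two sets where equality occurs lie in $I_\lambda\cap J$ and $I_{\lambda'}\cap J$. Conversely, given the stated condition, let $x_i$ be the sum of the $z^j$ with $j\in\ZZ_{\ge0}$ and $\lambda_i\le j\le\lambda_i'$.
\end{proof}

\subsection{Complete Intersections}

Consider the Landau-Ginzburg phase of a complete intersection of degrees $d_1,\dots,d_M$ \cite[\S7.2]{FJR}, with equations having no linear terms. The reduced critical locus is the weighted projective stack $\PP(d_1,\dots,d_M)$. An LG-quasimap to it consists of a line bundle $\Mcal$ and sections $p_j$ of $\Mcal^{d_j}\otimes\klog$. We measure degrees by $\Mcal$.

By Proposition~\ref{pro:toric}, the length identifies $\Pi$ with the chain $\bigcup_j\frac1{d_j}\ZZ_{>0}$. The admissible sets are $\Pi$ and the $D_A$ with $A\ge1/\min_jd_j$. Since the lengths are discrete, the conditions of \cite{FJR,CGLLZ} are the only complete local stability conditions for this model.

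\subsection{A Product}

Fix an integer $c\ge0$. Let $\Zst=\PP^1\times\PP^1$, with the R-charge for which an LG-quasimap consists of line bundles $\Mcal,\Mcal'$ and sections
\[
x\in H^0(\Mcal),\quad p\in H^0(\Mcal\otimes\klog^c),\quad x'\in H^0(\Mcal'),\quad p'\in H^0(\Mcal'\otimes\klog^c).
\]
This is the critical locus of a GLSM: add two gauge-invariant variables $y_0,y_1$ of R-weights $0,1$, and take $W=y_0y_1$. There is a good lift only for $c=0$.

By Proposition~\ref{pro:toric}, $\Pi=\ZZ_{\ge0}^2$ with the product order. The type of a leaf is its bidegree. The admissible sets are the downward closed sets containing $(c,c)$. The sets $D_A$, for all polarizations, are those cut out by a half-plane.

\begin{exa}
For $c=0$, every nonempty downward closed subset of $\ZZ^2_{\ge0}$ gives proper stacks.
\end{exa}

\begin{exa}
For $c=1$, every admissible set is again positive, for every polarization. Indeed, for a tree $T$ let $a(T)=\deg\Mcal$. Put $\eta(T)=1$ if $x$ vanishes at the mark, and $\eta(T)=0$ otherwise. We claim that $a(T)\ge\eta(T)$, and that $a(T)\ge a(T')$ for every subtree $T'$. This follows by induction. If $x$ is nonzero on the root, then $\deg\Mcal\ge\eta(T)$ there. Otherwise $p$ is nonzero on the root, so $\deg\Mcal\ge1-n$ there, while each of the $n$ attached subtrees has $a\ge1$.

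Define $a'$ and $\eta'$ in the same way. The excess is a combination of $a-\eta$ and $a'-\eta'$ with positive coefficients. A heavy leaf has $a\ge2$ or $a'\ge2$, so the excess is positive.

In particular $D=\{0,1\}^2$ gives proper stacks. A half-plane containing $(1,1)$ also contains $(2,0)$ or $(0,2)$. So this theory allows strictly fewer base points than every $\Omega$-condition with a full set of sections, whatever the polarization.
\end{exa}

\begin{exa}
For $c=2$, the smallest admissible set $D=\{0,1,2\}^2$ does not give proper stacks, even in fixed bidegree. The tail
\[
(x,p,x',p')=(1,\ z\,dz^2,\ 1,\ 0)
\]
has no base points and has the heavy type $(3,0)$. Attach it at $z=0$ to the bridge
\[
(x,p,x',p')=(0,\ (dz/z)^2,\ 1,\ z\,(dz/z)^2).
\]
This gives a tree of bidegree $(3,1)$ that evaluates to the fixed point $x=x'=0$. By symmetry there is one of bidegree $(1,3)$. Join $n$ copies of each by Lemma~\ref{lem:connector}. The result is a tree of bidegree $(4n,4n)-(2n-1)(2,2)=(2,2)$, for every $n$.

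On the other hand, $D$ is the intersection of $\{3a+a'\le8\}$ and $\{a+3a'\le8\}$. Each of these is $D_{\mu_{\max}}$ for a polarization, and so gives proper stacks in every bidegree. Among the local stability conditions that are proper in every bidegree, there is thus none with a smallest set of allowed base points.
\end{exa}

\subsection{A Non-Abelian Example}

Let $G=\GL_n$ act on $n\times N$ matrices, with $N\ge n$, with $\theta=\det$, and with trivial R-charge. Then $\Zst$ is a Grassmannian, and there is a good lift.

\begin{pro}
The types are the sequences of integers $0\le\lambda_1\le\dots\le\lambda_n$. The type of a point is the sequence of exponents of the elementary divisors of $\sigma$ there. We have $\lambda\le\lambda'$ if and only if
\[
\lambda_1+\dots+\lambda_j\le\lambda'_1+\dots+\lambda'_j\qquad\text{for all }j.
\]
\end{pro}
\begin{proof}
The space $V_\lambda$ contains a matrix of full rank exactly when all weights of $\lambda$ on $\CC^n$ are nonnegative integers. Near a point, a change of frame gives $\sigma=\operatorname{diag}(z^{\lambda_i})B(z)$ with $B(0)$ of full rank. The tangent cone is then $[\lambda,B(0)]$.

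The $j$th partial sum is the least vanishing order of a $j\times j$ minor. It is upper semicontinuous, so degenerating a tail to its cone at infinity shows that the inequalities are necessary.

Conversely, apply Proposition~\ref{pro:chain} to families with a diagonal block
\[
z^a(z-t)\qquad\text{or}\qquad\begin{pmatrix}z^a&tz^{a-1}\\0&z^b\end{pmatrix}\quad(1\le a\le b).
\]
They give $(a)\le(a+1)$ and $(a-1,b+1)\le(a,b)$, with the other parts unchanged. If the inequalities hold, use the first relation to increase $\lambda_n$ until the totals agree. The second relation generates the dominance order, and so finishes the proof.
\end{proof}

By Theorems~\ref{thm:A} and~\ref{thm:B}, the proper local stability conditions for this model correspond to the nonempty downward closed sets in this order. For $n\ge2$, one such set is $D=\{\lambda\mid\lambda_{n-1}=0\}$. It gives a proper stack of quotient sheaves whose torsion may have any length, but must be cyclic at each point. This set contains $(0,\dots,0,2)$ and not $(0,\dots,0,1,1)$, although these two types have the same degree for every character of $\Gamma$.

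\end{document}
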